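\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
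\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hyp}{\mathbf{H}}

\title{A short proof of eigenvector decorrelation for random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cipolloni, Erd\H{o}s, Henheik and Kolupaiev proved a decorrelation estimate and a
generalized Eigenstate Thermalization Hypothesis for the bulk eigenvectors of two
deformations $W+D_1$, $W+D_2$ of one Wigner matrix. We derive both theorems, in both
symmetry classes, from the single-resolvent local law and eigenvalue rigidity. The proof
iterates one inequality, which comes from a single integration by parts with a second order
Taylor remainder. It needs no stochastic flow, Green function comparison or higher cumulants.
It also replaces the operator norm of the observable by its Hilbert--Schmidt norm.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
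Perturbation theory describes the eigenvectors of a Hermitian matrix only while the
perturbation is too weak to mix neighboring levels. For a random matrix, a stronger
perturbation makes the new eigenvectors almost orthogonal to the old ones. This was
established by Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{CEHK}, and the purpose of
this paper is to give a short proof of their results.

Let $W$ be an $N\times N$ Wigner matrix and let $D_1,D_2$ be bounded, traceless,
deterministic Hermitian matrices. Let $\bu_i^1$ and $\bu_j^2$ be bulk eigenvectors of $W+D_1$
and $W+D_2$, whose eigenvalues have typical locations $E_1$ and $E_2$. With
$\langle X\rangle:=N^{-1}\mathrm{Tr}\,X$, the two main theorems of \cite{CEHK} say, up to
factors $N^\xi$, that
\begin{equation}\label{eq:intro}
\big|\langle \bu_i^1,A\bu_j^2\rangle\big|\lesssim\frac{\|A\|}{\sqrt N},\qquad
\big|\langle \bu_i^1,\bu_j^2\rangle\big|^2\lesssim
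\frac1N\cdot\frac{1}{\langle (D_1-D_2)^2\rangle+\LT+|E_1-E_2|^2}.
\end{equation}
Here $A$ ranges over the \emph{regular} observables, a subspace of codimension at most one,
and $\LT$ is a renormalized energy difference. We prove both theorems under their original
assumptions, and with $\langle AA^*\rangle^{1/2}$ in place of $\|A\|$; see
Theorems~\ref{thm:ETH} and~\ref{thm:dec}.

\subsection{Previous related results}
For $D_1=D_2$ the first bound in \eqref{eq:intro} is the Eigenstate Thermalization Hypothesis
(ETH), which goes back to Deutsch \cite{Deutsch}. It was proved for Wigner matrices in
\cite{ETH} by a Feynman diagram expansion. Deformed ensembles were treated in
\cite{iid,equipart}, by means of energy dependent regular observables and a system of master
inequalities. The Hilbert--Schmidt form of ETH for a single matrix was obtained in
\cite{rank,edge} for Wigner matrices, and in \cite{Wtype,RP,EHR,Nyk} for more general models.

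For $D_1\ne D_2$, the paper \cite{CEHK} deduces \eqref{eq:intro} from local laws for products
of resolvents; see \cite{echo,minor} for related two-resolvent laws. These are proved by the
\emph{zigzag strategy}. A global law is carried towards the real axis by an
Ornstein--Uhlenbeck flow coupled to a characteristic flow, and the Gaussian component so
created is removed by Green function comparison. This is done for averaged and isotropic
chains, with zero, one and two regular observables. The recent work \cite{RP}, on a single
deformation, shortens the strategy by dispensing with isotropic laws, but retains both the
flow and the comparison.

\subsection{A self-improving bound}
To prove \eqref{eq:intro} one does not have to identify the limit of a product of resolvents.
An upper bound suffices, and it may lose any fixed power of $N\eta$, where
$\eta=N^{-1+\epsilon}$ is the spectral resolution. We therefore bypass the multi-resolvent
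local laws of \cite{CEHK}, and we do not reprove them. Our only control quantity is the
Hilbert--Schmidt norm of
\[
Q_1AQ_2,\qquad Q_k:=|W+D_k-E_k-\ii\eta|^{-1/2}.
\]
We show that a bound $\Psi$ on it implies the bound $(N\eta)^{-1/24}\Psi$. Three observations
keep the argument short.

First, every resolvent at energy $E_k$ and at distance at least $\eta$ from the real axis has
the form $Q_kUQ_k$ with $\|U\|\le1$. So the chains produced by integration by parts are
controlled by $\Psi$ through H\"older's inequality. The non-Gaussian remainder has one power
of $\Psi$ to spare and can be estimated by absolute values, term by term.

Second, the unstable direction $A=I$ needs no equation of its own. Between two eigenvectors,
$D_1-D_2$ acts as the difference of the eigenvalues. This classical identity (cf.\ \cite{DK})
reduces $A=I$ to the regular part of $D_1-D_2$. The reduction is sharp because we measure
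observables in the Hilbert--Schmidt norm.

Third, we assume the bound for all pairs of deformations and energies at once. An observable
that is regular for one pair may then appear between the resolvents of another pair. A
triangle inequality for the stability factor shows that nothing is lost when this happens
(Lemma~\ref{lem:holder}). The same lemma handles the transposes in the real symmetric case.

Several ingredients are borrowed. The idea of a self-improving inequality for locally averaged
overlaps, and the renormalized term $Z$ of Section~\ref{sec:improve}, come from \cite{ETH},
the closest predecessor of our method. Controlling $|G|$ by $\Im G$ on a vertical line, and
shortening chains with the help of $|G|$, are taken from \cite{multiG}. Isotropic chains are
bounded by tracial ones also in \cite{RP}. Approximate integration by parts was applied to
resolvents in \cite{KKP}, and its use in recursive moment estimates follows \cite{LS,HKR}.
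The identities behind Lemma~\ref{lem:stab} appear in \cite{echo,CEHK}; we include their short
proofs.

\subsection*{Notations and conventions}
We write $\|X\|$ for the operator norm, $X^\top$ for the transpose, and
$\|X\|_\hs:=\langle XX^*\rangle^{1/2}$, so that $\|X\|_\hs\le\|X\|\le\sqrt N\|X\|_\hs$.
The standard basis vectors of $\C^N$ are $\be_a$. Constants in $\lesssim$, $\sim$ and
$O(\cdot)$ may depend on the parameters $\kappa,L$ fixed below, on the moments of the matrix
entries and on fixed exponents. We always take $N$ large.

An event holds \emph{with very high probability} if its complement has probability $O(N^{-q})$
for every fixed $q$. We write $X\prec Y$ or $X=O_\prec(Y)$ if, for every fixed $\xi>0$, we have
$|X|\le N^\xi Y$ with very high probability. Such bounds are always uniform in the
deterministic parameters (deformations, spectral parameters, observables, vectors, indices).
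Hence polynomially many of them may be combined by a union bound.

\section{Main results}

\begin{assumption}\label{ass:W}
The matrix $W=(w_{ab})$ is real symmetric or complex Hermitian. Its entries are independent up
to symmetry, and $\sqrt N w_{ab}$ is distributed as $\chi_{\mathrm d}$ for $a=b$ and as
$\chi_{\mathrm{od}}$ for $a>b$. These two variables do not depend on $N$, are centered, have
variance one and have finite moments of all orders. In the complex case
$\E\chi_{\mathrm{od}}^2=0$.
\end{assumption}

Fix $\kappa,L>0$. A \emph{deformation} is a deterministic matrix $D=D^*\in\C^{N\times N}$ with
$\langle D\rangle=0$ and $\|D\|\le L$. It may be complex even if $W$ is real. For $\Im z>0$ let
$M=M^D(z)$ be the unique solution of the Matrix Dyson Equation
\begin{equation}\label{eq:MDE}
M^{-1}=D-z-\langle M\rangle,\qquad \Im M>0.
\end{equation}
Then $\langle M^D\rangle$ is the Stieltjes transform of a density $\rho_D$, the free
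convolution of the semicircle law with the spectral measure of $D$, and it extends continuously
to $\R$ \cite{Biane}. The density is supported in $[-L-2,L+2]$. Its bulk and its quantiles are
given by
\[
\mathbf B_\kappa(D):=\{E\in\R:\rho_D(E)\ge\kappa\},\qquad
\int_{-\infty}^{\gamma_i^D}\rho_D(x)\,\mathrm dx=\frac iN .
\]

We call $\nu_k=(E_k,D_k)$ a \emph{bulk pair} if $D_k$ is a deformation and
$E_k\in\mathbf B_\kappa(D_k)$. For such a pair we set
\[
H_k:=W+D_k-E_k,\qquad M_k:=M^{D_k}(E_k+\ii0),\qquad m_k:=\langle M_k\rangle ,
\]
so that $\Im m_k\ge\pi\kappa$. The eigenvalues of $W+D_k$ are
$\lambda_1^k\le\dots\le\lambda_N^k$, with orthonormal eigenvectors $\bu_1^k,\dots,\bu_N^k$.

\subsection{First main result: Regular observables and eigenstate thermalization}
We recall the notion of regularity from \cite{CEHK}, at real energies.

\begin{definition}[Regular observables]\label{def:reg}
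Fix $\delta>0$, sufficiently small in terms of $\kappa$ and $L$. Let $0\le\chi_\delta\le1$ be an
even bump function that equals one on $[-\delta/2,\delta/2]$ and vanishes outside
$(-\delta,\delta)$. For bulk pairs $\nu_1,\nu_2$ put
\[
\phi:=\chi_\delta(E_1-E_2)\,\chi_\delta\big(\langle(D_1-D_2)^2\rangle\big),\qquad
V:=\frac{M_2^*M_1}{\langle M_1M_2^*\rangle}.
\]
A matrix $A$ is \emph{regular} with respect to $(\nu_1,\nu_2)$ if $\phi=0$ or
$\langle VA\rangle=0$.
\end{definition}

\begin{theorem}[Generalized eigenstate thermalization]\label{thm:ETH}
Let $W$ satisfy Assumption~\ref{ass:W} and let $D_1,D_2$ be deformations. Let $i,j$ be such
that $E_1:=\gamma_i^{D_1}\in\mathbf B_\kappa(D_1)$ and
$E_2:=\gamma_j^{D_2}\in\mathbf B_\kappa(D_2)$. Then every deterministic regular $A$ satisfies
\begin{equation}\label{eq:ETH1}
\big|\langle\bu_i^1,A\bu_j^2\rangle\big|\prec\frac{\|A\|_\hs}{\sqrt N}.
\end{equation}
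Moreover, let
$\phi_{ij}:=\mathbf 1(|E_1-E_2|\le\delta)\,\mathbf 1(\langle(D_1-D_2)^2\rangle\le\delta)$.
Then $\|V\|\lesssim1$ if $\phi_{ij}=1$, and every deterministic $A\in\C^{N\times N}$ satisfies
\begin{equation}\label{eq:ETH2}
\big|\langle\bu_i^1,A\bu_j^2\rangle-\phi_{ij}\langle VA\rangle\langle\bu_i^1,\bu_j^2\rangle\big|
\prec\frac{\|A\|_\hs}{\sqrt N},
\end{equation}
where the second term is absent if $\phi_{ij}=0$. Both bounds are uniform in $i,j$ and $A$.
\end{theorem}

Since $\|A\|_\hs\le\|A\|$, this contains \cite[Theorem 2.4]{CEHK}.

\subsection{Second main result: Eigenvector decorrelation}
At real energies the \emph{linear term} of \cite{CEHK} is
\[
\LT:=\left|E_1-E_2-\frac{\langle M_1(D_1-D_2)M_2^*\rangle}{\langle M_1M_2^*\rangle}\right|\wedge1,
\]
understood as $1$ if the denominator vanishes. The next statement is
\cite[Theorem 2.6]{CEHK}.

\begin{theorem}[Eigenvector decorrelation]\label{thm:dec}
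In the setting of Theorem~\ref{thm:ETH}, uniformly in $i,j$,
\[
\big|\langle\bu_i^1,\bu_j^2\rangle\big|^2\prec
\frac1N\cdot\frac1{\langle(D_1-D_2)^2\rangle+\LT+|E_1-E_2|^2}\wedge1 .
\]
\end{theorem}

\section{Proofs of the main results: A two-resolvent bound}

From now on the subscripts $1,2,3,\dots$ refer to arbitrary bulk pairs, which may coincide.

\subsection{Preliminaries on the stability factor}
Define
\[
\omega_{12}(A):=\langle M_1AM_2^*\rangle,\qquad \beta_{12}:=|1-\omega_{12}(I)|,\qquad
\Sigma:=H_1-H_2=(D_1-D_2)-(E_1-E_2).
\]
Note that $\omega_{21}(A^*)=\overline{\omega_{12}(A)}$, so $\beta_{12}=\beta_{21}$, and that
$\Sigma$ is deterministic. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Stability bounds]\label{lem:stab}
We have $\Im M_1=(\Im m_1)M_1M_1^*$ and $\omega_{11}(I)=1$; in particular $\beta_{11}=0$ and
$\beta_{12}\le2$. Furthermore, for $0<t\le1$ and $k\in\{1,2\}$,
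\begin{gather}
\|M_1\|+\|M_1^{-1}\|\lesssim1,\qquad |1-\langle M_1M_2\rangle|\gtrsim1,\qquad
\|M^{D_1}(E_1+\ii t)-M_1\|\lesssim t,\label{eq:M}\\
|\omega_{12}(A)-\omega_{kk}(A)|\lesssim\beta_{12}^{1/2}\|A\|_\hs,\label{eq:compare}\\
\beta_{12}\le2(\beta_{13}+\beta_{32}),\label{eq:triangle}\\
\|\Sigma\|_\hs^2\lesssim\beta_{12}\sim|\omega_{12}(\Sigma)|\lesssim\|\Sigma\|_\hs.\label{eq:Sigma}
\end{gather}
\end{lemma}

\subsection{Two-resolvent bound: Proofs of Theorems \ref{thm:ETH} and \ref{thm:dec}}
Fix $\epsilon\in(0,1/2)$ and set
\[
K:=N^\epsilon,\qquad \eta:=K/N,\qquad G_k(t):=(H_k-\ii t)^{-1},\qquad
Q_k:=(H_k^2+\eta^2)^{-1/4}.
\]
We quote two standard facts about a single deformed Wigner matrix in the bulk
\cite[Theorem 2.2 and Corollary 2.5]{EKS} (see also \cite{AEK,HKR}). Both are also inputs in
\cite{CEHK}, and no other probabilistic result on random matrices will be used. The
\emph{local law} states that, for $\eta\le t\le1$ and deterministic unit vectors $\bx,\by$,
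\begin{equation}\label{eq:LL}
\big\langle G_k(t)-M^{D_k}(E_k+\ii t)\big\rangle\prec\frac1{Nt},\qquad
\big\langle\bx,\big(G_k(t)-M^{D_k}(E_k+\ii t)\big)\by\big\rangle\prec\frac1{\sqrt{Nt}} .
\end{equation}
\emph{Rigidity} states that
\begin{equation}\label{eq:rig}
|\lambda_i^k-\gamma_i^{D_k}|\prec N^{-1}\qquad\text{if }\gamma_i^{D_k}\in\mathbf B_\kappa(D_k).
\end{equation}

We measure observables in the norm
\[
\|A\|_{12}:=\|A\|_\hs+\hb_{12}^{-1/2}|\omega_{12}(A)|,\qquad \hb_{12}:=\beta_{12}+\eta .
\]
It satisfies $\|A^*\|_{21}=\|A\|_{12}\lesssim\hb_{12}^{-1/2}\|A\|_\hs$. Our main technical
result is the following.

\begin{theorem}[Two-resolvent bound]\label{thm:Q}
Uniformly in bulk pairs $\nu_1,\nu_2$ and deterministic $A\in\C^{N\times N}$,
\[
\|Q_1AQ_2\|_\hs\prec K\|A\|_{12}.
\]
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:ETH} and~\ref{thm:dec}]
Put $x_i:=\lambda_i^1-E_1$ and $y_j:=\lambda_j^2-E_2$. By the spectral theorem,
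\begin{equation}\label{eq:spectral}
\|Q_1AQ_2\|_\hs^2=\frac1N\sum_{i,j}
\frac{|\langle\bu_i^1,A\bu_j^2\rangle|^2}{(x_i^2+\eta^2)^{1/2}(y_j^2+\eta^2)^{1/2}} .
\end{equation}
For the indices $i,j$ in the theorems, \eqref{eq:rig} gives $|x_i|,|y_j|\le\eta$ with very high
probability. Keeping only this term and using Theorem~\ref{thm:Q}, we get
$|\langle\bu_i^1,A\bu_j^2\rangle|\prec K^2N^{-1/2}\|A\|_{12}$. Since $\epsilon$ is arbitrary,
\begin{equation}\label{eq:master}
\big|\langle\bu_i^1,A\bu_j^2\rangle\big|\prec
\frac{\|A\|_\hs}{\sqrt N}+\frac{|\omega_{12}(A)|}{\sqrt{1+N\beta_{12}}}.
\end{equation}

As $D_1-D_2$ is traceless, $\|\Sigma\|_\hs^2=\langle(D_1-D_2)^2\rangle+|E_1-E_2|^2$. Also
$\LT=|\omega_{12}(\Sigma)/\omega_{12}(I)|\wedge1$, and $|\omega_{12}(I)|\ge1/2$ unless
$\beta_{12}>1/2$. Hence \eqref{eq:Sigma} yields
\begin{equation}\label{eq:lower}
\langle(D_1-D_2)^2\rangle+\LT+|E_1-E_2|^2\lesssim\beta_{12}.
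\end{equation}
Theorem~\ref{thm:dec} now follows from \eqref{eq:master} with $A=I$.

We turn to Theorem~\ref{thm:ETH}. If $\phi=0$, and in particular if $\phi_{ij}=0$, then
$\beta_{12}\gtrsim1$ by \eqref{eq:lower}. In this case \eqref{eq:master} gives \eqref{eq:ETH1}
for every $A$. If $\phi_{ij}=1$, then $\beta_{12}\le1/2$ by \eqref{eq:Sigma} and the smallness
of $\delta$. Thus $\|V\|\lesssim1$ and $\langle VA\rangle=\omega_{12}(A)/\omega_{12}(I)$.
Applying \eqref{eq:master} to $A-\langle VA\rangle I$, which lies in the kernel of
$\omega_{12}$, we obtain \eqref{eq:ETH2}. This includes \eqref{eq:ETH1} in the remaining case
$\phi\ne0$, $\langle VA\rangle=0$.
\end{proof}

\begin{remark}[Lorentzian tails]
Let $\Delta:=D_1-D_2$ and
$A:=\omega_{12}(I)\Delta-\omega_{12}(\Delta)I=\omega_{12}(I)\Sigma-\omega_{12}(\Sigma)I$. Then
$\omega_{12}(A)=0$, $\|A\|_\hs\lesssim\|\Delta\|_\hs$ and
\[
\langle\bu_i^1,A\bu_j^2\rangle=
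\big(\omega_{12}(I)(x_i-y_j)-\omega_{12}(\Sigma)\big)\langle\bu_i^1,\bu_j^2\rangle .
\]
If $\beta_{12}\ge N^{-1+\xi}$ for a fixed $\xi>0$, then \eqref{eq:Sigma}, \eqref{eq:rig} and
\eqref{eq:master} give
$|\langle\bu_i^1,\bu_j^2\rangle|^2\prec\langle\Delta^2\rangle/(N\beta_{12}^2)$. This sharpens
Theorem~\ref{thm:dec} when $\beta_{12}\gg\langle\Delta^2\rangle$.
\end{remark}

\section{Self-improvement: Proof of Theorem \ref{thm:Q}}\label{sec:improve}

For a deterministic $\Psi=\Psi(N)$, let $\Hyp(\Psi)$ be the statement
\[
\|Q_1AQ_2\|_\hs\prec\Psi\|A\|_{12}\quad
\text{uniformly in all bulk pairs $\nu_1,\nu_2$ and all deterministic $A$.}
\]

\begin{proposition}[Self-improvement]\label{prop:improve}
If $K\le\Psi\le\sqrt N$, then $\Hyp(\Psi)$ implies $\Hyp(K^{-1/24}\Psi)$.
\end{proposition}

We will see in \eqref{eq:trivial} that $\Hyp(\sqrt N)$ holds. Theorem~\ref{thm:Q} therefore
follows from at most $\lceil12/\epsilon\rceil$ applications of
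Proposition~\ref{prop:improve}. In Sections~\ref{sec:improve} and~\ref{sec:ibp} we assume
$\Hyp(\Psi)$ with $K\le\Psi\le\sqrt N$. The letters $A,B,C,S$ denote deterministic matrices.

\subsection{Input bounds}
The bounds of this subsection do not use $\Hyp(\Psi)$. Write $G_k=G_k(t_k)$, where always
$\eta\le|t_k|\le1$. By functional calculus, there is a matrix $U_k$ commuting with $Q_k$ such
that
\begin{equation}\label{eq:factor}
G_k=Q_kU_kQ_k,\qquad \|U_k\|\le1,\qquad \|U_kQ_k\|\le|t_k|^{-1/2},\qquad\|Q_k\|\le\eta^{-1/2}.
\end{equation}
Conversely, let $\cT:=\{\eta,2\eta,4\eta,\dots\}\cap[\eta,1]$, a set of $O(\log N)$ points. Then
\begin{equation}\label{eq:dyadic}
Q_k^2\le I+4\sum_{t\in\cT}\Im G_k(t).
\end{equation}
Indeed, if $s:=(x^2+\eta^2)^{1/2}\le1$, then some $t\in\cT$ satisfies $t\le s<2t$, and so
$1/s\le4t/(x^2+t^2)$. From \eqref{eq:dyadic}, \eqref{eq:LL} and \eqref{eq:M} we get, for
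deterministic $\bx$,
\begin{equation}\label{eq:trivial}
\|Q_k\bx\|\prec\|\bx\|,\qquad \|Q_kA\|_\hs+\|AQ_k\|_\hs\prec\|A\|_\hs,\qquad
\|Q_1AQ_2\|_\hs\prec\eta^{-1/2}\|A\|_\hs .
\end{equation}
The second bound is the first one applied to the columns of $A$ and $A^*$. The third follows
from the second and \eqref{eq:factor}.

\subsection{The self-consistent equations}
Let $M:=M_1$ if $t_1>0$ and $M:=M_1^*$ if $t_1<0$. In both cases
$D_1-E_1=M^{-1}+\langle M\rangle$, and therefore
\begin{equation}\label{eq:WG}
WG_1+\langle G_1\rangle G_1=I-M^{-1}G_1+gG_1,\qquad
g:=\langle G_1-M\rangle+\ii t_1\prec K^{-1}+|t_1|.
\end{equation}
The bound on $g$ follows from \eqref{eq:LL} and \eqref{eq:M}. We will test this identity
against $C$ and against $AG_2C$. The next proposition says that its left-hand side can then be
neglected. It is proved in Section~\ref{sec:ibp}.

\begin{proposition}[Fluctuation bound]\label{prop:fluct}
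Let $\|A\|_{12}+\|B\|_{21}+\|C\|_{21}\lesssim1$ and $n\in\{1,2\}$. For $n=1$ assume
$\nu_1=\nu_2$ and set
\[
F:=\sqrt N\langle(G_1-M)B\rangle,\qquad Y:=\sqrt N\,G_1C,\qquad
Z:=\langle WY\rangle+\langle G_1\rangle\langle Y\rangle .
\]
For $n=2$ set
\[
F:=\langle G_1AG_2B\rangle,\qquad Y:=G_1AG_2C,\qquad
Z:=\langle WY\rangle+\langle G_1\rangle\langle Y\rangle+\langle G_1AG_2\rangle\langle G_2C\rangle .
\]
If $F+Z\prec\cE$ for a deterministic $\cE\ge K^{-1/3}\Psi^n$, then $F\prec\cE$.
\end{proposition}

The leading terms of $F+Z$ will cancel when $t_2>0$ and $B=\cL[C]$, where
\[
\cL[C]:=CM^{-1}-\langle M_2C\rangle I .
\]
We need two facts about this map, which are proved in Appendix~\ref{app}.

\begin{lemma}[Inversion of $\cL$]\label{lem:invert}
Let $M\in\{M_1,M_1^*\}$ and $\|B\|_\hs\le1$.
\begin{itemize}
\item[(i)] If $\beta_{12}>0$, then $B=\cL[C]$ for some $C$ with
$\|C\|_\hs\lesssim\beta_{12}^{-1}$.
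\item[(ii)] If $\omega_{21}(B)=0$ and $\beta_{12}$ is below a small positive constant, then
there are $C$ and $s\in\C$ with
\[
\cL[C]=B+sI,\qquad \omega_{21}(C)=0,\qquad\|C\|_\hs\lesssim1,\qquad|s|\lesssim\beta_{12}.
\]
\end{itemize}
\end{lemma}

\begin{lemma}[One resolvent]\label{lem:one}
For $t_1>0$ and every $B$,
\[
\langle(G_1-M_1)B\rangle\prec\big(t_1+N^{-1/2}\Psi\big)\|B\|_\hs+K^{-1}|\omega_{11}(B)| .
\]
\end{lemma}

\begin{proof}
For $B=I$ this is the bound on $g$. After subtracting $\omega_{11}(B)I$ and rescaling, we may
thus assume $\omega_{11}(B)=0$ and $\|B\|_\hs\le1$. Suppose that
$\langle(G_1-M_1)B\rangle\prec\Theta$ for all such $B$, with a deterministic $\Theta$. By
\eqref{eq:factor} and \eqref{eq:trivial} this holds for $\Theta=1$.

Apply Lemma~\ref{lem:invert}(ii) with $\nu_2=\nu_1$. Since $\beta_{11}=0$, it gives $B=\cL[C]$
with $\omega_{11}(C)=0$ and $\|C\|_\hs\lesssim1$. For $n=1$, the identity \eqref{eq:WG} yields
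\[
N^{-1/2}(F+Z)=g\langle(G_1-M_1)C\rangle+\ii t_1\langle M_1C\rangle\prec K^{-1}\Theta+t_1,
\]
where we used $\langle(G_1-M_1)C\rangle\prec\Theta\wedge1$. By Proposition~\ref{prop:fluct}, we
may replace $\Theta$ by $K^{-1}\Theta+t_1+N^{-1/2}\Psi$. Doing so $\lceil1/\epsilon\rceil$ times
proves the claim.
\end{proof}

For two resolvents we start from an a priori bound. By \eqref{eq:factor},
\[
|\langle G_1AG_2S\rangle|\le\|Q_1AQ_2\|_\hs\,\|U_2Q_2SQ_1U_1\|_\hs .
\]
We estimate the last factor either by $\Hyp(\Psi)$, or by \eqref{eq:factor} and
\eqref{eq:trivial}. For $\|A\|_{12}\le1$ this gives
\begin{equation}\label{eq:apriori}
\langle G_1AG_2S\rangle\prec\Psi^2\|S\|_{21},\qquad
\langle G_1AG_2S\rangle\prec\frac{\Psi\|S\|_\hs}{\sqrt{|t_1|\vee|t_2|}} .
\end{equation}

\begin{lemma}[Two resolvents]\label{lem:two}
For $t_2>0$, $t_1$ of either sign, $\|A\|_{12}\le1$ and every $C$,
\[
\langle G_1AG_2\cL[C]\rangle\prec K^{-1/3}\Psi^2\big(\|C\|_{21}+\|\cL[C]\|_{21}\big).
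\]
\end{lemma}

\begin{proof}
Let $B:=\cL[C]$ and normalize so that $\|C\|_{21}+\|B\|_{21}=1$. For $n=2$, the identity
\eqref{eq:WG} yields
\[
F+Z=\langle AG_2C\rangle+g\langle G_1AG_2C\rangle+\langle G_1AG_2\rangle\langle(G_2-M_2)C\rangle .
\]
The first term is bounded by $\|AQ_2\|_\hs\|Q_2C\|_\hs\prec1$. The second is
$O_\prec(K^{-1}\Psi^2+\Psi)$, by the bound on $g$ and the two bounds in \eqref{eq:apriori}.
For the third, note that $|\omega_{22}(C)|\lesssim\hb_{12}^{1/2}$ by \eqref{eq:compare}. So
Lemma~\ref{lem:one} for the pair $\nu_2$, and \eqref{eq:apriori} with $S=I$, bound it by
\[
\frac{\Psi}{\sqrt{t_2}}\Big(t_2+\frac\Psi{\sqrt N}\Big)
+\frac{\Psi^2}{\hb_{12}^{1/2}}\cdot\frac{\hb_{12}^{1/2}}{K}\lesssim\Psi+K^{-1/2}\Psi^2 .
\]
Since $\Psi\ge K$, we have $F+Z\prec K^{-1/3}\Psi^2$, and Proposition~\ref{prop:fluct} applies.
\end{proof}

\subsection{Conclusion: Proof of Proposition \ref{prop:improve}}
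Let $\|A\|_{12}\le1$ and $\widetilde\Psi:=K^{-1/24}\Psi\ge1$. We insert \eqref{eq:dyadic} twice
into $\|Q_1AQ_2\|_\hs^2=\langle Q_1^2AQ_2^2A^*\rangle$. The terms containing $I$ are
$O_\prec(1)$ by \eqref{eq:factor} and \eqref{eq:trivial}. For the others we use
$\langle(\Im G_1)A(\Im G_2)A^*\rangle=\Im\langle(\Im G_1)AG_2A^*\rangle$. The result is
\begin{equation}\label{eq:reduce}
\|Q_1AQ_2\|_\hs^2\prec1+\max_{|t_1|,\,t_2\in\cT}\big|\langle G_1(t_1)AG_2(t_2)A^*\rangle\big| .
\end{equation}
We prove $\|Q_1AQ_2\|_\hs\prec\widetilde\Psi$ in three cases.

\smallskip\noindent\underline{Case 1: $\beta_{12}\ge K^{-1/6}$.}
By Lemma~\ref{lem:invert}(i), $A^*=\cL[C]$ with
$\|C\|_{21}\lesssim\beta_{12}^{-3/2}\le K^{1/4}$. Lemma~\ref{lem:two} bounds the right-hand side
of \eqref{eq:reduce} by $K^{-1/12}\Psi^2=\widetilde\Psi^2$.

\smallskip\noindent\underline{Case 2: $\beta_{12}<K^{-1/6}$ and $\omega_{12}(A)=0$.}
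By Lemma~\ref{lem:invert}(ii), $A^*=\cL[C]-sI$ with
\[
\|sI\|_{21}\lesssim\beta_{12}^{1/2}\le K^{-1/12},\qquad \|C\|_{21}+\|\cL[C]\|_{21}\lesssim1 .
\]
We apply Lemma~\ref{lem:two} to $\cL[C]$ and \eqref{eq:apriori} to $sI$. Again the right-hand
side of \eqref{eq:reduce} is $O_\prec(\widetilde\Psi^2)$.

\smallskip\noindent\underline{Case 3: $\beta_{12}<K^{-1/6}$ and $A$ is arbitrary.}
Here $|\omega_{12}(I)|\ge1/2$, so $c:=\omega_{12}(A)/\omega_{12}(I)$ satisfies
$|c|\lesssim\hb_{12}^{1/2}$. Case~2 applies to $A-cI$, and it remains to show that
\begin{equation}\label{eq:identity}
\|Q_1Q_2\|_\hs^2\prec\widetilde\Psi^2/\hb_{12}.
\end{equation}
If $\beta_{12}\le\eta$, this follows from \eqref{eq:trivial}. Otherwise put
\[
\alpha:=\omega_{12}(I)/\omega_{12}(\Sigma),\qquad R:=I-\alpha\Sigma .
\]
Then $\omega_{12}(R)=0$, and \eqref{eq:Sigma} gives $|\alpha|\lesssim\beta_{12}^{-1}$ and
$\|R\|_\hs\lesssim\beta_{12}^{-1/2}$. Since $\Sigma=H_1-H_2$, in the notation of
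\eqref{eq:spectral} we have, for all $i,j$,
\[
\langle\bu_i^1,R\bu_j^2\rangle=\big(1-\alpha(x_i-y_j)\big)\langle\bu_i^1,\bu_j^2\rangle .
\]
Distinguishing whether or not $|\alpha(x_i-y_j)|\le1/2$, we see that
\[
|\langle\bu_i^1,\bu_j^2\rangle|^2\le4|\langle\bu_i^1,R\bu_j^2\rangle|^2
+2|\alpha|\big(|x_i|+|y_j|\big)|\langle\bu_i^1,\bu_j^2\rangle|^2 .
\]
We sum this with the weights in \eqref{eq:spectral}, and use Case~2 for $R$ together with
\eqref{eq:trivial}. This gives
\[
\|Q_1Q_2\|_\hs^2\le4\|Q_1RQ_2\|_\hs^2+2|\alpha|\big(\|Q_1\|_\hs^2+\|Q_2\|_\hs^2\big)
\prec\widetilde\Psi^2/\beta_{12},
\]
which proves \eqref{eq:identity}. \qed

\section{Integration by parts: Proof of Proposition \ref{prop:fluct}}\label{sec:ibp}

The second order terms are controlled by the following lemma. In it, $C$ is normalized for the
pairs $(\nu_2,\nu_1)$ but stands between $Q_2$ and $Q_3$.

\begin{lemma}\label{lem:holder}
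Let $\|C\|_{21}\lesssim1$ and suppose that $\hb_{12}\lesssim\hb_{23}+\hb_{45}$. Then, for
arbitrary random matrices $X_1,X_2$,
\[
\big\langle(Q_2CQ_3)X_1(Q_4Q_5)X_2\big\rangle\prec\frac{\Psi\mu}{\eta},\qquad
\mu:=\min\big\{\|X_1\|_\hs\|X_2\|,\ \|X_1\|\,\|X_2\|_\hs\big\}.
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, the normalized trace of a product of four matrices is bounded by the
Hilbert--Schmidt norms of any two of them times the operator norms of the other two. Write
$C=C_0+cI$ with $c:=\omega_{22}(C)$, so that $\omega_{22}(C_0)=0$. By \eqref{eq:compare} we have
$|c|\lesssim\hb_{12}^{1/2}$ and $\|C_0\|_{23}\lesssim1$. Hence $C_0$ contributes at most
$\mu\|Q_2C_0Q_3\|_\hs\|Q_4Q_5\|\prec\Psi\mu/\eta$, while $cI$ contributes at most
\[
\frac{|c|\mu}{\eta}\min\big\{\|Q_2Q_3\|_\hs,\|Q_4Q_5\|_\hs\big\}
\prec\frac{\Psi\mu}{\eta}\bigg(\frac{\hb_{12}}{\hb_{23}\vee\hb_{45}}\bigg)^{1/2}
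\lesssim\frac{\Psi\mu}{\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fluct}]
Fix an integer $p\ge2$ and set
\[
P:=F^{p-1}\overline F^{\,p},\qquad\Phi:=|F|+\cE,\qquad
\sigma:=\E\chi_{\mathrm{od}}^2\in\{0,1\}.
\]
Call a random variable \emph{negligible} if it is $O_\prec(\cE\Phi^{2p-1})$. All variables to
which we apply this term have second moments bounded by a power of $N$, and $\cE\ge1$. Their
expectations are therefore $O(N^\xi\cE\,\E\Phi^{2p-1})$ for every $\xi>0$.

By assumption $(F+Z)P$ is negligible. We will show that $\E ZP$ is the expectation of a
negligible variable. Since $FP=|F|^{2p}$, it then follows that
\[
\E\Phi^{2p}\lesssim\E|F|^{2p}+\cE^{2p}\lesssim N^\xi\cE\,\E\Phi^{2p-1}
\le N^\xi\cE\,(\E\Phi^{2p})^{1-1/(2p)} .
\]
As $p$ and $\xi$ are arbitrary, Markov's inequality gives $F\prec\cE$.

Using $G_k(t)^*=G_k(-t)$, we view $Y$, $F$ and $\overline F$ as rational functions of the $N^2$
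entries of $W$. Let $\partial_{ab}$ be the partial derivative in $w_{ab}$, so that
$\partial_{ab}G_k=-G_k\be_a\be_b^\top G_k$.

\smallskip\noindent\underline{Step 1: Bounds on derivatives.}
Fix $a,b$. For $0\le\theta\le1$, let $W^\theta$ be $W$ with the entries $w_{ab},w_{ba}$ replaced
by $\theta w_{ab},\theta w_{ba}$, and put $T:=W^\theta-W$. The matrices $Q_k,U_k$ always refer
to $W$ itself. All bounds in this step hold with a supremum over $\theta$ on the left.

By \eqref{eq:trivial}, $\|Q_kTQ_k\|\le2|w_{ab}|\,\|Q_k\be_a\|\,\|Q_k\be_b\|\prec N^{-1/2}$.
The resolvent at $W^\theta$ equals
\[
Q_k\big[(I+U_kQ_kTQ_k)^{-1}U_k\big]Q_k,
\]
and the bracket has norm at most $2$ with very high probability. Moreover,
$\|Q_1AQ_2\|+\|Q_2BQ_1\|\prec\sqrt N\Psi$ by $\Hyp(\Psi)$. Consider an alternating chain
$\cdots G_1AG_2BG_1\cdots$ that begins and ends with a resolvent and contains $\ell\ge0$
observables. It follows that, at $W^\theta$, its matrix element between deterministic vectors
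$\bx,\by$ is $O_\prec\big((\sqrt N\Psi)^\ell\|\bx\|\|\by\|\big)$.

Write $\partial^r$ for any product of $r$ derivatives from $\{\partial_{ab},\partial_{ba}\}$.
Each derivative cuts a chain at a resolvent. So $\partial^rY_{ba}$ is a sum of $O(1)$ products of
such matrix elements, with $n-1$ observables in total and prefactor $N^{1-n/2}$; here $C$ is
absorbed into the vector $C\be_a$. For $r\ge1$ the same holds for $\partial^rF$, with $n$
observables and prefactor $N^{-n/2}$. Therefore, at $W^\theta$,
\[
\partial^rY_{ba}\prec\sqrt N\,\Psi^{n-1}\|C\be_a\|\quad(r=0,1,2),\qquad
|\partial^rF|+|\partial^r\overline F|\prec\Psi^n\le K^{1/3}\Phi\quad(r=1,2).
\]
In particular $|F(W^\theta)|\le|F|+O_\prec(N^{-1/2}\Psi^n)\prec\Phi$, and hence
$\partial^rP\prec K^{2/3}\Phi^{2p-1}$ for $r\le2$. Since $\Psi\ge K$, we have
$K^{2/3}\Psi^{n-1}\le\cE$. For $f_{ab}:=Y_{ba}P$ we conclude that
\begin{equation}\label{eq:derivative}
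\Xi_{ab}:=\sup_{0\le\theta\le1}\ \max_{\partial^r,\ r\le2}\big|\partial^rf_{ab}(W^\theta)\big|
\prec\sqrt N\,\|C\be_a\|\,\cE\Phi^{2p-1}.
\end{equation}

\smallskip\noindent\underline{Step 2: Integration by parts.}
Expand $f_{ab}(W)$ to first order around $W^0$, which is independent of $w_{ab}$. The remainder
is $O(|w_{ab}|^2\Xi_{ab})$. Multiply by $w_{ab}$, take expectations, and move the first
derivatives back from $W^0$ to $W$, which changes them by $O(|w_{ab}|\Xi_{ab})$. This gives
\[
\E w_{ab}f_{ab}=\frac1N\E\big(\partial_{ba}+\sigma\mathbf 1_{a\ne b}\,\partial_{ab}\big)f_{ab}
+O\Big(\E\big(|w_{ab}|^3+N^{-1}|w_{ab}|\big)\Xi_{ab}\Big).
\]
We insert this into $\E\langle WY\rangle P=N^{-1}\sum_{a,b}\E w_{ab}f_{ab}$. We have
$w_{ab}\prec N^{-1/2}$ and $\sum_a\|C\be_a\|\le N\|C\|_\hs\lesssim N$. So, by
\eqref{eq:derivative}, the total remainder $N^{-5/2}\sum_{a,b}\Xi_{ab}$ is negligible. The cost
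$N^{-2}\sum_a\Xi_{aa}$ of dropping the indicator is negligible as well. Finally, direct
differentiation shows that $N^{-2}\sum_{a,b}\partial_{ba}Y_{ba}=\langle WY\rangle-Z$. Up to
negligible terms, $\E ZP$ is thus the expectation of $J_1+\sigma J_2P$, where
\[
J_1:=\frac1{N^2}\sum_{a,b}Y_{ba}(\partial_{ba}+\sigma\partial_{ab})P,\qquad
J_2:=\frac1{N^2}\sum_{a,b}\partial_{ab}Y_{ba}.
\]

To estimate these, write $Y=Q_1XQ_2C$, where $X=\sqrt N\,U_1$ for $n=1$ and
$X=U_1Q_1AQ_2U_2$ for $n=2$. In both cases $\|X\|\prec\sqrt N\Psi^{n-1}$. If $\sigma=1$, we also
use the bulk pairs $\nu_{k'}:=(E_k,D_k^\top)$. In this case $W=W^\top$, so
$Q_k^\top=Q_{k'}$. Moreover $M_k^\top=M_{k'}$, whence $\beta_{1'2'}=\beta_{12}$.

\smallskip\noindent\underline{Step 3: Bound on $J_1$.}
We have $\partial_{ab}F=-N^{-1}\Gamma_{ba}$ and
$\partial_{ab}\overline F=-N^{-1}(\Gamma^*)_{ba}$, where
\[
\Gamma:=\sqrt N\,G_1BG_1\quad(n=1),\qquad
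\Gamma:=G_1AG_2BG_1+G_2BG_1AG_2\quad(n=2).
\]
Hence $|J_1|\lesssim N^{-2}|F|^{2p-2}\max|\langle Y\widetilde\Gamma\rangle|$. The maximum is
over $\widetilde\Gamma\in\{\Gamma,\Gamma^*\}$ and, if $\sigma=1$, also over their transposes.
By \eqref{eq:factor} and $\Hyp(\Psi)$, each $\widetilde\Gamma$ is a sum of $n$ terms
$Q_k\widetilde XQ_k$ with $k\in\{1,2,1',2'\}$ and $\|\widetilde X\|_\hs\prec\sqrt N\Psi^n$.
By \eqref{eq:triangle}, $\hb_{12}\lesssim\hb_{2k}+\hb_{k1}$, so Lemma~\ref{lem:holder} gives
\[
\frac{\langle YQ_k\widetilde XQ_k\rangle}{N^2}
=\frac{\langle(Q_2CQ_k)\widetilde X(Q_kQ_1)X\rangle}{N^2}
\prec\frac{\Psi\,\|\widetilde X\|_\hs\|X\|}{N^2\eta}\prec\frac{\Psi^{2n}}K\le\cE^2 .
\]
Thus $J_1$ is negligible. This completes the proof in the complex case.

\smallskip\noindent\underline{Step 4: Bound on $J_2$ in the real case.}
It suffices to show that $J_2\prec\cE$. For $n=1$ we have
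$J_2=-N^{-1/2}\langle G_1CG_1^\top\rangle$, and $\|C\|_{11'}\lesssim\|C\|_{11}\lesssim1$ by
\eqref{eq:compare}. By $\Hyp(\Psi)$ and \eqref{eq:trivial},
\[
|J_2|\le N^{-1/2}\|Q_1CQ_{1'}\|_\hs\|Q_{1'}Q_1\|_\hs\prec K^{-1/2}\Psi\le\cE .
\]
For $n=2$ we have
\begin{align*}
-NJ_2&=\langle YG_1^\top\rangle+\langle G_2C(G_1AG_2)^\top\rangle\\
&=\big\langle(Q_2CQ_{1'})U_1^\top(Q_{1'}Q_1)X\big\rangle
+\big\langle(Q_2CQ_{2'})X^\top(Q_{1'}Q_2)U_2\big\rangle .
\end{align*}
Lemma~\ref{lem:holder} applies to both terms, because \eqref{eq:triangle} gives
$\hb_{12}\lesssim\hb_{21'}+\hb_{1'1}$ and $\hb_{12}=\hb_{1'2'}\lesssim\hb_{22'}+\hb_{1'2}$.
Since $\|X\|_\hs\prec\Psi$, we obtain $J_2\prec\Psi^2/K\le\cE$.
\end{proof}

\appendix
\section{Proofs of the deterministic lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $M=M^D(z)$, where either $\Im z>0$ or $z\in\mathbf B_\kappa(D)$, and let
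$m=\langle M\rangle$. The imaginary part of \eqref{eq:MDE} gives
$\Im M=(\Im z+\Im m)MM^*$. Hence $\|M\|\le(\Im z+\Im m)^{-1}$. Taking the trace shows that
$\|M\|_\hs\le1$, with equality for real $z$. This proves the first sentence of the lemma and the
first bound in \eqref{eq:M}, since $M_1^{-1}=D_1-E_1-m_1$. The second bound follows from
\begin{equation}\label{eq:same}
2\Re\big(1-\langle M_1M\rangle\big)\ge\|M_1-M^*\|_\hs^2\ge|m_1-\overline m|^2\ge(\pi\kappa)^2 .
\end{equation}
For the third, take $M=M^{D_1}(E_1+\ii t)$. By \eqref{eq:MDE}, $M-M_1=\zeta M_1M$ with
$\zeta:=\ii t+m-m_1$. The trace of this identity reads $\zeta(1-\langle M_1M\rangle)=\ii t$, so
$|\zeta|\lesssim t$ by \eqref{eq:same}. Consequently $\pi\kappa\le\Im m_1\lesssim t+\Im m$.
Thus $\|M\|\lesssim1$ and $\|M-M_1\|\lesssim t$.

Next, since $\|M_k\|_\hs=1$,
\begin{equation}\label{eq:dist}
\|M_1-M_2\|_\hs^2=2\Re\big(1-\omega_{12}(I)\big)\le2\beta_{12}.
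\end{equation}
With the Cauchy--Schwarz inequality this gives \eqref{eq:compare}. It also gives
\eqref{eq:triangle}, because
\[
1-\omega_{12}(I)=\big(1-\omega_{13}(I)\big)+\big(1-\omega_{32}(I)\big)
-\big\langle(M_1-M_3)(M_2-M_3)^*\big\rangle .
\]
Finally, \eqref{eq:MDE} and its adjoint give
\[
\Sigma=M_1^{-1}(M_2-M_1)M_2^{-1}+m_1-m_2=M_1^{-1}-(M_2^*)^{-1}+m_1-\overline{m_2}.
\]
The first expression and \eqref{eq:dist} show that $\|\Sigma\|_\hs^2\lesssim\beta_{12}$. The
second shows that $\omega_{12}(\Sigma)=-(m_1-\overline{m_2})(1-\omega_{12}(I))$, where
$2\pi\kappa\le|m_1-\overline{m_2}|\le2$. Since
$|\omega_{12}(\Sigma)|\le\|M_1\|\,\|\Sigma\|_\hs$, this proves \eqref{eq:Sigma}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:invert}]
We look for $C$ of the form $(B+cI)M$. Then $\cL[C]=B+sI$ with $s=c-\langle M_2C\rangle$.

(i) The choice $c=\langle M_2BM\rangle/(1-\langle M_2M\rangle)$ gives $s=0$. The denominator has
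modulus $\beta_{12}$ if $M=M_1^*$, and modulus of order one if $M=M_1$, by \eqref{eq:M}.

(ii) The matrix $M_1$ is normal, so
$|\Im\omega_{11}(M)|=(\Im m_1)\langle(M_1M_1^*)^2\rangle\ge\pi\kappa$. For small $\beta_{12}$,
\eqref{eq:compare} then gives $|\omega_{21}(M)|\gtrsim1$. Choose
$c=-\omega_{21}(BM)/\omega_{21}(M)$, so that $|c|\lesssim1$ and $\omega_{21}(C)=0$. We claim
that
\[
\langle M_2C\rangle=\omega_{21}(B+cI).
\]
For $M=M_1^*$ this holds by definition. For $M=M_1$ the two sides differ by
$2\ii(\Im m_1)\,\omega_{21}(C)=0$, because $M_1-M_1^*=2\ii(\Im m_1)M_1M_1^*$. Since
$\omega_{21}(B)=0$, we get $s=c(1-\omega_{21}(I))$, and so $|s|\lesssim\beta_{12}$.
\end{proof}

\end{document}
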